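\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Hc}{\mathcal H_{\rm c}}
\newcommand{\Ho}{\mathcal H_{\rm o}}
\newcommand{\p}{\partial}
\newcommand{\W}{\mathcal W}

\title{All D-brane Modes from Gauge Invariance\\ in Closed String Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend to all modes of a D-brane the result of Hashimoto and Hata that
closed string gauge invariance fixes the boundary state and the D-brane action
for constant field strength and tilt. We work in bosonic string field theory at
sphere and disk level, with an elementary D-brane and a class of vertices that
includes hyperbolic ones. We prove that the tachyon and all massive open string
fields are, like the photon, Stueckelberg fields of the closed string gauge
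symmetry. The couplings of closed strings alone then determine the field
content of the brane, the boundary state and the open string action, to all
orders in the fields and their derivatives. The minimal gauge invariant
completion of these couplings is unique up to field redefinitions. These
statements hold for the Wilsonian action at every level cutoff. We also prove a
counterpart independent of the vertices: on a flat D$p$-brane with
$1\le p\le24$, every physical open string state of nonzero momentum couples to
a physical closed string state.
\end{abstract}

\section{Introduction}

A D-brane is a source of closed strings, and a source that is held fixed breaks
gauge invariance. Hashimoto and Hata \cite{HH} used this fact to derive the
dynamics of the brane. They added a term $B\cdot\Phi$ to a cubic closed string
field theory (SFT), and let the boundary state $B$ depend on a constant field
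strength $F$ and a constant tilt $\theta$. Invariance under gauge
transformations linear in the coordinates fixed the normalization of $B$. It
also required a term $I(F,\theta)$, which becomes the Dirac--Born--Infeld action
after zeta function regularization. They expected the complete set of brane
variables to be that of the open string, and left the extension to non-constant
and massive fields as one of their main open problems.

Here we carry out this extension in the nonpolynomial SFT of Zwiebach
\cite{Zclosed,Zoc}. Our input consists of the closed string action on the sphere
and the action $\Gamma[\Phi]=B\cdot\Phi+\cdots$ of closed strings on the disk,
which describes the brane held fixed. We show the following.
\begin{itemize}
\item[(I)] Closed string gauge transformations can shift every open string
field, at every mass level and every momentum.
\item[(II)] The space of open string fields can be read off from the gauge
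variation of $\Gamma$. The open string action is the value of $\Gamma$ on a
pure gauge closed string field, and the boundary state is its derivative there.
\item[(III)] No smaller set of brane fields restores the gauge invariance of
$\Gamma$. Any gauge invariant completion with the same number of fields is
open-closed SFT, up to a field redefinition.
\item[(IV)] On a flat D$p$-brane with $1\le p\le24$, no physical open string
state of nonzero momentum decouples from the physical closed string states.
\end{itemize}
The main step is (I). Its difficulty is that closed string gauge parameters obey
the level matching condition and its ghost partner, which can prevent them from
reaching some open string fields. We remove both conditions by means of an extra
operator that is brought close to the boundary of the world sheet.

The results (I)--(III) concern formal power series in the fields, at the orders
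of the sphere and the disk. They require a geometric condition on the disk with
one closed and one open puncture. We formulate them for the action in which the
open string fields above an arbitrary level $M$ have been integrated out. No
derivative expansion or zeta function regularization is used.

The closest earlier results are the following. That the photon can be absorbed
in the antisymmetric tensor goes back to \cite{KRCS}, and its shift under closed
string gauge transformations was exhibited in SFT in \cite{KT}. Hashimoto
\cite{Hashimoto} integrated the gauge transformation of \cite{HH} to obtain a
boundary state for a non-constant gauge field, which has divergences off shell.
The conditions on a general source in closed SFT were studied in \cite{AKM}.
The existence of a gauge invariant action with all open string modes is due to
Zwiebach \cite{Zoc}; see \cite{KS,MV} for its algebraic structure. There the
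open string fields and vertices are independent ingredients. Zwiebach also
observed that a closed string parameter shifts the open string field by its
image under the open-closed vertex. To our knowledge, neither the surjectivity
of this map nor the uniqueness statement (III) has been shown before.
Refs.~\cite{KOZ,MS} go in the opposite direction and obtain closed string data
from open SFT. The recent calculations \cite{BEF,KTT} of the Born--Infeld energy
and normalization concern constant fields.

Sec.~2 describes the action and the condition on the vertex. We prove (I) in
Sec.~3, and (II) and (III) in Sec.~4. Sec.~5 turns to on-shell amplitudes and
(IV), and Sec.~6 discusses what remains open. Appendix~A gives vertices that
satisfy our condition, and Appendix~B derives the formulas used in Sec.~5.

\section{D-brane with all its modes in SFT}

\subsection{Disk action and gauge invariance}

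The matter theory has central charge 26. It consists of $p+1\ge1$ noncompact
free bosons with Neumann conditions, any number of noncompact free bosons with
Dirichlet conditions, and possibly a unitary internal theory with discrete
spectrum. We assume that the internal boundary condition obeys the sewing
constraints \cite{Sewing} and is \emph{elementary}, meaning that the identity is
its only boundary operator of weight zero. The brane of \cite{HH} is the case
with no internal factor. We write $k$ for the momentum along the brane and $q$
for the transverse momentum.

The closed string field takes values in the space $\Hc$ of states obeying
\begin{equation}
b_0^-\Phi=L_0^-\Phi=0,\qquad b_0^-=b_0-\bar b_0,\quad L_0^-=L_0-\bar L_0 .
\label{constraints}
\end{equation}
The classical closed and open string fields $\Phi$ and $\Psi$ have ghost numbers
two and one. In the Batalin--Vilkovisky (BV) formalism they contain all ghost
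numbers. Through disk order the action is
\begin{equation}
S=\frac1{g^2}S_0[\Phi]+\frac1g S_1[\Phi,\Psi],
\end{equation}
where we omit the constant term of $S_1$. The result of \cite{Zoc} that we use
(see also \cite{KS,MV}) is that any consistent choice of vertices gives
\begin{equation}
(S_0,S_0)_{\rm c}=0,\qquad
s_0S_1+\tfrac12(S_1,S_1)_{\rm o}=0,\qquad s_0\equiv(S_0,\,\cdot\,)_{\rm c},
\label{master}
\end{equation}
in terms of the closed and open antibrackets. Hence
$s=s_0+(S_1,\,\cdot\,)_{\rm o}$ is nilpotent. To linear order,
\begin{equation}
s\Phi=Q\Phi+\cdots,\qquad s\Psi=Q\Psi+\ell\Phi+\cdots,
\label{linear}
\end{equation}
where $Q$ is the BRST charge. We regard $Q$ and $\ell$ as matrices acting on
component fields, so that $s^2=0$ gives $Q\ell+\ell Q=0$.

Let $\omega$ be the BPZ form of the open string, normalized so that
$(S_1,S_1)_{\rm o}=\omega(s\Psi,s\Psi)$. Up to a nonzero constant and a sign,
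$\omega(\chi,\ell\Lambda)$ is the correlator
\begin{equation}
F_\chi(\Lambda)=\bigl\langle f\circ\Lambda(0)\;\chi(1)\bigr\rangle
\label{F}
\end{equation}
on the unit disk $|z|\le1$. Here $z=f(w)$ defines the local coordinate $w$ at the
closed puncture. The local coordinate at the open puncture $z=1$ is arbitrary.

The parts of $S_1$ that correspond to the objects of \cite{HH} are
\begin{equation}
\Gamma[\Phi]=S_1[\Phi,0],\qquad
S_1[\Phi,\Psi]=I(\Psi)+B(\Psi)\cdot\Phi+O(\Phi^2).
\end{equation}
Thus $I$ is the open string action and $B(0)$ is the usual boundary state.

For $\Lambda\in\Hc$ of ghost number one, let $\p_\Lambda$ be the odd derivation
that shifts the BV field $\Phi$ by $\Lambda$. The closed string gauge
transformation is $\delta_\Lambda=\{\p_\Lambda,s\}$:
\begin{equation}
\delta_\Lambda\Phi=Q\Lambda+[\Phi,\Lambda]+\cdots,\qquad
\delta_\Lambda\Psi=\ell\Lambda+\cdots .
\label{gauge}
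\end{equation}
The first series contains only the string products of $S_0$. Applying
$\p_\Lambda$ to the second equation of (\ref{master}), we find
\begin{equation}
\delta_\Lambda S_1=s_0(\p_\Lambda S_1).
\label{ward}
\end{equation}
For classical fields the right side is proportional to the equation of motion of
$S_0$. At $\Phi=0$, eq.~(\ref{ward}) reads $\delta_\Lambda I+B\cdot Q\Lambda=0$,
which is the condition used in \cite{HH} to find $I$.

\subsection{Level cutoff}

Define the level of an open string state as $L_0+1-\alpha'k^2$, and fix any $M$.
We integrate out the open string fields of level greater than $M$ at tree level,
in Siegel gauge \cite{Wilson}. These fields then lie in a Lagrangian subspace on
which $S_1$ is stationary. They therefore drop out of $(S_1,S_1)_{\rm o}$, and
the derivatives of $S_1$ with respect to the other fields equal those of the
effective action. So the effective action again satisfies (\ref{master}) and
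(\ref{ward}). It reproduces exactly the tree amplitudes of the remaining fields.

From now on $S_1$ denotes this action, and $\Ho$ the space of open string states
of level at most $M$. At each $k$, $\Ho$ is finite dimensional. Since $Q$
preserves the level, $\ell$ is still given by (\ref{F}). The functional $\Gamma$
is still computed from correlators of closed string operators alone. Its moduli
integrals now extend into the open string degenerations, with the terms of level
at most $M$ removed from the expansion in each sewing parameter.

Each term of an action is a multilinear form in plane wave states. On the closed
string legs we need only Fock states, that is, finite sums of eigenstates of
$L_0$ and $\bar L_0$, and their iterated string products, which are defined by
sewing. We call such a form \emph{regular} if it is holomorphic in the complex
momenta away from the mass shells of the eliminated levels. All actions and field
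redefinitions below are required to be regular. In particular, we never use a
closed string propagator or the propagator of a field in $\Ho$.

\subsection{The open-closed vertex}

We impose the following condition on $f$.
\begin{itemize}
\item[(V)] For some $d$, the map $f$ extends to a one-to-one holomorphic map on
a neighborhood of $|w|\le d$. On this disk $|f|<1$, except at a single point of
$|w|=d$, which is mapped to a boundary point other than the open puncture.
\end{itemize}
In other words, when the coordinate disk of the closed string is enlarged, it
first touches the boundary at one point. The phase of $w$ is immaterial by
(\ref{constraints}), so we take this point to be $w=d$. Appendix~A shows that
(V) holds for the hyperbolic vertices of \cite{Cho} with small border lengths.
Complete sets of vertices obeying (\ref{master}) and (V) therefore exist.

\section{Gauge parameters for all open string modes}

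The precise form of (I) is that, under condition (V), there is a linear map $r$
from $\Ho$ to the Fock states of $\Hc$ such that
\begin{equation}
\ell\, r=1 .
\label{inverse}
\end{equation}
The map $r$ preserves ghost number. At any prescribed $q$, it is the exponential
of a quadratic form in the momenta times a polynomial in them.

To prove this, we fix complex $k$ and $q$. Let $\chi\in\Ho$ have momentum $k$,
and let $\Lambda$ run over closed string Fock states of momentum $(-k,q)$.

\subsection{Unconstrained parameters}

We first show that $\chi=0$ if $F_\chi(\Lambda)=0$ for all such $\Lambda$,
including those that violate (\ref{constraints}). A tensor product of injective
maps is injective, so we may treat the free fields and the internal theory
separately. In each case let $\mathcal K$ be the space of all boundary operators
$\chi$, of any level, with $F_\chi=0$.

For the free fields, extend $\p X$, $b$ and $c$ to the sphere by doubling. An
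open string oscillator is the integral of one of these fields around $z=1$,
against a Laurent series. On a given $\chi$ this series can be truncated to a
Laurent polynomial in $z-1$. The contour can then be moved to $z=0$ and
$z=\infty$, where it turns $\Lambda$ into another Fock state. Hence $\mathcal K$
is invariant under all oscillators, and is either zero or the whole Fock space.
It is zero, because $c\,\p c\,\p^2c\,e^{ik\cdot X}$ has a nonzero correlator
with the closed string plane wave.

For the internal theory, the same contour argument with the stress tensor shows
that $\mathcal K$ is invariant under the Virasoro algebra. It is therefore
independent of the local coordinate at $z=1$. Consider the annulus with
$\chi\in\mathcal K$ on one boundary and any $\chi'$ on the other. In the closed
channel this is a sum of products of disk correlators, so it vanishes for every
modulus. In the open channel it is a trace over the states of the strip. As the
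brane is elementary, the leading term of the trace for a long strip is the
vacuum expectation value $\langle\chi\chi'\rangle$. This vanishes for all
$\chi'$, so $\chi=0$.

\subsection{Removal of the constraints}

Suppose now that $F_\chi$ vanishes on the states obeying (\ref{constraints}). We
show that it vanishes on all Fock states. We use two auxiliary operators, both
written in the coordinate $w$.

The first is $O=\p X^0\bar\p X^0$. By Wick's theorem,
\begin{equation}
F_\chi\bigl(O(w)\Lambda\bigr)=a\,K(w)\,F_\chi(\Lambda)+\text{bounded},\qquad
K(w)=\frac{|f'(w)|^2}{(1-|f(w)|^2)^2},
\label{wick}
\end{equation}
for $d/2\le|w|<d$, with a constant $a\neq0$. The first term is the contraction of
$\p X^0$ with $\bar\p X^0$. The others are singular only at $f(w)=0$ and
$f(w)=1$, and are bounded by (V). The same formula holds with an additional
ghost insertion in this region.

The function $K(\rho e^{i\theta})$ is positive. As $\rho\to d$ it stays bounded
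outside any neighborhood of $\theta=0$. Its integral over $\theta$ diverges,
because $1-|f|^2\le{\rm const}\cdot(d-\rho+|\theta|)$. Therefore
\begin{equation}
\frac{K(\rho e^{i\theta})}{\int d\theta'\,K(\rho e^{i\theta'})}
\longrightarrow\delta(\theta)\qquad(\rho\to d).
\label{delta}
\end{equation}

The second operator is linear in the ghosts. Near the point of contact, take a
coordinate $u$ that is real on the boundary and vanishes at $w=d$. Write the
rotation field as $iw\p_w=v(u)\p_u$. If $v$ were real for real $u$, the boundary
would contain an arc of the circle $|w|=d$, contrary to (V). Hence
${\rm Im}\,v^{(j)}(0)\ne0$ for some $j\ge0$. Consider the operator
\begin{equation}
\bigl(\p_u^jc-\bar\p_{\bar u}^j\bar c\bigr)\big|_{u=0}.
\label{null}
\end{equation}
It vanishes in correlators by the boundary condition $c=\bar c$. On the other
hand, $\{ib_0^-,c\}=v$ and $\{ib_0^-,\bar c\}=\bar v$, so its anticommutator with
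$b_0^-$ is $2\,{\rm Im}\,v^{(j)}(0)\neq0$.

In the coordinate $w$, the operator (\ref{null}) is a finite linear combination
of derivatives of $c$ and $\bar c$ at $w=d$. Let $C(\rho)$ be the combination
with the same coefficients at $w=\rho$, and put
\begin{equation}
\gamma(\rho)=\{b_0^-,C(\rho)\},\qquad
C(\rho,\theta)=e^{i\theta L_0^-}C(\rho)e^{-i\theta L_0^-}.
\end{equation}
Then $\gamma$ is continuous and $\gamma(d)\ne0$. For any Fock state $\Lambda'$,
the function $F_\chi(C(\rho,\theta)\Lambda')$ is continuous up to $\rho=d$ and
vanishes at $(\rho,\theta)=(d,0)$.

Now take any Fock state $\Lambda$ with $L_0^-\Lambda=\sigma\Lambda$, and form
\begin{equation}
b_0^-\int_{-\pi}^{\pi}d\theta\;e^{i\theta L_0^-}\,O(\rho)\,C(\rho)\,\Lambda .
\end{equation}
Every coefficient of its Laurent series in $\rho$ is a Fock state obeying
(\ref{constraints}), and is annihilated by $F_\chi$. Inside $F_\chi$ the series
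converges for $0<\rho<d$, since the correlators are holomorphic in $w$ and
$\bar w$ separately for $0<|w|,|\bar w|<d$. We obtain
\begin{equation}
\int_{-\pi}^{\pi}d\theta\,e^{i\sigma\theta}\Bigl[
\gamma(\rho)\,F_\chi\bigl(O(\rho e^{i\theta})\Lambda\bigr)
-F_\chi\bigl(O(\rho e^{i\theta})\,C(\rho,\theta)\,b_0^-\Lambda\bigr)\Bigr]=0 .
\end{equation}
Divide by $a\int d\theta\,K$ and let $\rho\to d$. Eqs.~(\ref{wick}) and
(\ref{delta}) give
\begin{equation}
\gamma(d)\,F_\chi(\Lambda)=F_\chi\bigl(C(d,0)\,b_0^-\Lambda\bigr)=0 .
\end{equation}
Thus $F_\chi$ vanishes on all Fock states, and $\chi=0$ by Sec.~3.1. Since
$\omega$ is nondegenerate and $\Ho$ is finite dimensional, $\ell$ is onto for
every complex $k$ and $q$.

\subsection{Construction of $r$}

Fix a ghost number, and let $n$ be the dimension of that part of $\Ho$. In an
oscillator basis, $\ell$ is $e^{P(k,q)}$ times a matrix of polynomials with $n$
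rows, where $P$ is the quadratic form coming from the plane waves. We have just
shown that the $n\times n$ minors of this matrix have no common complex zero. By
Hilbert's Nullstellensatz, there are finitely many square submatrices $L_j$ and
polynomials $a_j$ with $\sum_ja_j\det L_j=1$. Cramer's rule then shows that
\begin{equation}
r=e^{-P}\sum_j a_j\,{\rm adj}\,L_j
\end{equation}
satisfies (\ref{inverse}). Here the adjugate ${\rm adj}\,L_j$ maps into the span
of the closed string states that label the columns of $L_j$. This proves (I).

We may set $q=0$. Alternatively, we may average $r$ over $q$ with a smooth weight
of compact support and unit integral, so that the gauge parameters decay away
from the brane.

\section{Determination of the boundary state and the action}

\subsection{Field content}

Setting $\Psi=0$ in (\ref{master}) gives the gauge variation of the action of
the fixed brane,
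\begin{equation}
-2\,s_0\Gamma=\mathcal A(\Phi,\Phi)+O(\Phi^3),\qquad
\mathcal A(\Phi_1,\Phi_2)=\omega(\ell\Phi_1,\ell\Phi_2).
\label{anomaly}
\end{equation}
The form $\mathcal A$ is thus known from $S_0$ and $\Gamma$. Since $\ell$ is onto
and $\omega$ is nondegenerate, the null space of $\mathcal A$ is $\ker\ell$.
Therefore
\begin{equation}
\Ho\simeq\Hc/\ker\mathcal A .
\label{quotient}
\end{equation}
Under this identification $\ell$ is the quotient map, $\omega$ is induced by
$\mathcal A$, and the open string BRST charge is induced by the closed one. The
free open string theory, including its spectrum up to level $M$, is thereby
determined by $S_0$ and $\Gamma$. In what follows, $r$ may be any regular right
inverse of the quotient map.

\subsection{Formulas for $B$ and $I$}

We integrate the gauge variation, following the method of Wess and Zumino
\cite{WZ}. All fields in this subsection are classical. For fixed $\Lambda$, let
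$(\Phi_\tau,\Psi_\tau)$ be the flow of $\delta_\Lambda$ starting at $(\Phi,\Psi)$.
It exists as a formal power series, because $\delta_\Lambda$ is linear in
$\Lambda$. Its closed string part at $\tau=1$,
\begin{equation}
\Phi^\Lambda=\Phi+Q\Lambda+[\Phi,\Lambda]+\tfrac12[Q\Lambda,\Lambda]+\cdots,
\end{equation}
depends only on $S_0$.

Given $\psi\in\Ho$, take $\Lambda=-r\psi$. Define $\Psi(\Phi,\psi)$ by running
the flow backwards from the point $(\Phi^\Lambda,0)$. By (\ref{gauge}) and
(\ref{inverse}),
\begin{equation}
\Psi(\Phi,\psi)=\psi+\text{terms of second and higher order}.
\end{equation}
So $\psi\mapsto\Psi$ is a regular and invertible change of variables, and every
open string field can be gauged to zero. Integration of (\ref{ward}) along the
flow gives
\begin{equation}
S_1[\Phi,\Psi(\Phi,\psi)]=\Gamma\bigl[\Phi^{-r\psi}\bigr]
-\int_0^1d\tau\,(s_0\p_\Lambda S_1)[\Phi_\tau,\Psi_\tau].
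\label{unitary}
\end{equation}
On functions of $\Phi$, $\delta_\Lambda$ commutes with $s_0$. The equation of
motion of $S_0$ at $\Phi_\tau$ is therefore linear in that at $\Phi$, and so is
the last term of (\ref{unitary}). This term vanishes at $\Phi=0$, and also at
first order in a field $\varphi$ with $Q\varphi=0$. In the variable $\psi$ we
conclude that
\begin{align}
I(\psi)&=\Gamma\bigl[\Phi^{-r\psi}\bigr]\Big|_{\Phi=0}
=\Gamma\bigl[-Qr\psi+\tfrac12[Qr\psi,r\psi]+\cdots\bigr],
\label{I}\\
B(\psi)\cdot\varphi&=\frac{d}{d\epsilon}\,
\Gamma\bigl[(\epsilon\varphi)^{-r\psi}\bigr]\Big|_{\epsilon=0}
\qquad(Q\varphi=0).
\label{B}
\end{align}
Together with (\ref{quotient}), these formulas are the result (II). They leave no
freedom for a $\psi$-dependent normalization of $B$.

The identity (\ref{unitary}) also holds before any field is integrated out, when
$\Gamma$ contains only the elementary disk vertices. In that theory, (I) says
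that the components of $\Psi$ up to any given level can be prescribed at will by
the choice of $\Lambda$.

\subsection{Uniqueness}

We now allow brane fields and interactions that need not come from a world sheet.
A \emph{completion} of $\Gamma$ consists of a finite dimensional graded space
$\Ho'$ of BV fields on the brane, a nondegenerate form $\omega'$ defining their
antibracket, and a regular action $S_1'[\Phi,\Psi']$. We require that $S_1'$
satisfy (\ref{master}) with the given $S_0$, that $S_1'[\Phi,0]=\Gamma[\Phi]$,
and that $S_1'$ have no term linear in $\Psi'$ alone.

A field redefinition is a linear symplectic map of the brane fields, followed by
flows
\begin{equation}
\frac{dS_1}{d\tau}=s_0G+(S_1,G)_{\rm o},\qquad G=O(\Psi^2),
\label{flow}
\end{equation}
where $G$ is regular, at least cubic in the fields, and of ghost number $-1$.
Such a flow is the effect at disk order of a canonical transformation of
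$(\Phi,\Psi)$. It preserves (\ref{master}) and $\Gamma$.

The precise form of (III) is that $\dim\Ho'\ge\dim\Ho$ in each ghost number, and
that in the case of equality $S_1'$ is related to $S_1$ by a field redefinition.

Define $\ell'$ and $Q'$ as in (\ref{linear}). Eq.~(\ref{anomaly}) holds for both
actions, so
\begin{equation}
\omega'(\ell'\Phi_1,\ell'\Phi_2)=\omega(\ell\Phi_1,\ell\Phi_2).
\end{equation}
Hence $U=\ell'r$ satisfies $\omega'(U\psi_1,U\psi_2)=\omega(\psi_1,\psi_2)$. It is
therefore injective, which proves the inequality.

If the dimensions agree, $U$ is an isomorphism. Its inverse is its adjoint and is
regular. From
\begin{equation}
\omega'(\ell'\Phi,U\psi)=\omega(\ell\Phi,\psi)=\omega'(U\ell\Phi,U\psi)
\end{equation}
we get $\ell'=U\ell$. The relations $Q\ell+\ell Q=0$ and $Q'\ell'+\ell'Q=0$ then
give $Q'U=UQ$. After identifying the fields by $U$, the two actions agree through
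quadratic order.

Suppose they agree below order $n\ge3$, and let $D$ be the term of order $n$ in
$S_1'-S_1$. The difference of the two master equations gives
\begin{equation}
(\hat Q+\kappa)D=0,\qquad D|_{\Psi=0}=0 .
\label{cocycle}
\end{equation}
Here $\hat Q+\kappa$ is the linear part of $s$, with $\hat Q$ acting as $Q$ on
both fields, $\kappa\Psi=\ell\Phi$ and $\kappa\Phi=0$. We use the standard
homotopy for contractible pairs \cite{BBH}, which is available because of
(\ref{inverse}). Define an odd derivation $h$ by $h\Phi=r\Psi$ and $h\Psi=0$.
Then $\mathcal N=\{\kappa,h\}$ commutes with $\kappa$, and
\begin{equation}
\mathcal N\Psi=\Psi,\qquad \mathcal N\Phi=r\ell\,\Phi .
\end{equation}
Since $r\ell$ is a projector, $\mathcal N$ is diagonalizable on terms of order
$n$ containing $m$ factors of $\Psi$, with eigenvalues among $m,\dots,n$. For
$m\ge1$ it is invertible there, and its inverse is a polynomial in $\mathcal N$.

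Let $D_m$ be the part of $D$ of lowest degree $m\geq1$ in $\Psi$. The operator
$\hat Q$ preserves this degree and $\kappa$ lowers it by one, so (\ref{cocycle})
gives $\kappa D_m=0$. Therefore
\begin{equation}
D_m=\kappa\,G_{m+1},\qquad G_{m+1}=h\,\mathcal N^{-1}D_m ,
\end{equation}
where $G_{m+1}$ has degree $m+1\ge2$ in $\Psi$. The remainder
$D-(\hat Q+\kappa)G_{m+1}$ again satisfies (\ref{cocycle}), and starts at higher
degree in $\Psi$. After at most $n$ steps we have $D=(\hat Q+\kappa)G$ with a
regular $G=O(\Psi^2)$.

The flow (\ref{flow}) up to $\tau=1$ adds $D$ to $S_1$ at order $n$ and leaves the
lower orders unchanged. Induction on $n$ completes the proof of (III).

\subsection{Total action}

We have found that the system of closed strings and a dynamical D-brane is
described by
\begin{equation}
S_{\rm tot}[\Phi,\psi]=\frac1{g^2}S_0[\Phi]+\frac1g\,\Gamma\bigl[\Phi^{-r\psi}\bigr].
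\label{total}
\end{equation}
The last term of (\ref{unitary}) has been absorbed, at disk order, by a shift of
$\Phi$ of order $g$. Only the couplings of closed strings appear in
(\ref{total}).

The construction of \cite{HH} has this form for two special kinds of parameter,
which generate a constant antisymmetric tensor and a linear transverse
displacement. To see the correspondence, replace $\Gamma$ by its $\sigma$-model
approximation $-T_p\int\sqrt{-\det(G_{\mu\nu}+B_{\mu\nu})}$ \cite{DBI}. A pure
gauge background has $G_{\mu\nu}=\eta_{\mu\nu}+\p_\mu Y^i\p_\nu Y^i$ and
$B_{\mu\nu}=F_{\mu\nu}$ on the brane, so (\ref{I}) becomes the
Dirac--Born--Infeld action. This is only a consistency check, since it takes the
approximate $\Gamma$ as given.

\section{Comparison with on-shell amplitudes}

The map $\ell$ depends on the vertices. A redefinition that mixes $\Phi$ into
$\Psi$ changes it by a commutator with $Q$, and (I) fails for one of the vertices
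in Appendix~A. It is therefore natural to ask whether closed strings determine
the open string theory also on shell.

Consider a flat D$p$-brane with $1\le p\le24$, and set $\alpha'=2$. Let $V$ be a
physical open string state of momentum $k\ne0$ that is not null. The precise form
of (IV) is that, at every sufficiently high level $N$, some physical closed
string state has a nonzero disk amplitude with $V$. Its transverse momentum $q$
points along one Dirichlet direction $Y$ and is fixed by
\begin{equation}
q^2=2(1-N)-k^2 .
\label{shell}
\end{equation}
For large $N$ it is imaginary, so the statement concerns the analytically
continued amplitude and not a decay rate.

By the no-ghost theorem we may take $V$ to be a nonzero polynomial in the DDF
creation operators \cite{DDF}. Let $\Lambda$ be a monomial in the left- and
right-moving DDF operators $A^{I}_{-n}$ and $\tilde A^{I}_{-n}$ of the closed
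string. The amplitude is a nonzero constant times a Wick sum $\W(\Lambda,V)$.
This sum is defined even when $\Lambda$ is neither level matched nor on shell. It
factorizes over the 24 transverse directions, and depends on $q$ polynomially,
through the factor for $Y$ only.

Appendix~B derives two properties of $\W$, valid for any subset of the
directions. First, at fixed momenta,
\begin{equation}
\W(\Lambda,V)=0\ \text{ for all }\Lambda\quad\Longrightarrow\quad V=0 .
\label{nondeg}
\end{equation}
Second, for fixed $\Lambda$, $V$ and momenta, and with no sum over $I$,
\begin{equation}
\W\bigl(A^I_{-n}\tilde A^I_{-m}\Lambda,V\bigr)
=\nu_{nm}\,\W(\Lambda,V)+O\bigl((nm)^{-1/2}\bigr),
\label{spectator}
\end{equation}
where $|\nu_{nm}|\to1/4\pi$ as $n,m\to\infty$ with $n-m$ fixed.

Write $V=\sum_aV_a\otimes V_a'$, where the $V_a\ne0$ involve only $Y$ and the
$V_a'$ are linearly independent states of the other directions. By
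(\ref{nondeg}) there is a monomial $\Lambda_Y$ in the direction $Y$ for which the
polynomials $P_a(q)=\W(\Lambda_Y,V_a)$ are not all zero. Let $e$ be their largest
degree and $p_a$ the coefficient of $q^e$ in $P_a$. Then $V'=\sum_ap_aV_a'$ is
nonzero. By (\ref{nondeg}) again, $\W(\Lambda',V')\ne0$ for some monomial
$\Lambda'$ in the other directions.

Let $N_1$ and $N_2$ be the left and right levels of $\Lambda_Y\Lambda'$, and
choose a direction $I\ne Y$. The state
\begin{equation}
\Lambda_n=A^I_{-n-N_2}\,\tilde A^I_{-n-N_1}\,\Lambda_Y\Lambda'
\end{equation}
is level matched, with $N=n+N_1+N_2$. It is physical when $q=q_n$ solves
(\ref{shell}). Since $|q_n|\to\infty$, eq.~(\ref{spectator}) for the directions
other than $Y$ gives
\begin{equation}
\lim_{n\to\infty}\frac{\W(\Lambda_n,V)}{q_n^{\,e}\;\nu_{n+N_2,\,n+N_1}}
=\W(\Lambda',V')\neq0 .
\end{equation}
This proves (IV).

Consequently the gauge invariant couplings to on-shell closed strings \cite{GIO}
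distinguish all physical open string states of nonzero momentum. There is also a
consequence for interactions. A disk amplitude of closed strings has poles where
the momentum of each string along the brane reaches an open string mass shell. By
factorization, the joint residue is an open string tree amplitude, summed over
orderings, of the states to which those closed strings couple. By (IV) these
states span the physical space. Every tree amplitude on the single brane is thus
a linear combination of residues of closed string disk amplitudes.

\section{Summary and discussions}

Closed string gauge invariance determines the dependence of the boundary state
and of the D-brane action on all modes of an elementary D-brane. The fields are
given by (\ref{quotient}) and the action by (\ref{total}), and this is the only
minimal completion of the action of the fixed brane. The number of fields it
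requires is exactly that of the open string, as anticipated in \cite{HH}.

The assumption of an elementary brane is essential. Strings stretched between two
branes have no disk coupling to a single closed string, so they cannot be gauged
away, and our argument does not give the non-abelian action. Likewise, (III)
refers to a given $\Gamma$ built from vertices obeying (V). It does not assert
that gauge invariance and the linear term $B\cdot\Phi$ alone force the massive
modes, and it makes no claim about the cubic vertex used in \cite{HH}. The
statement that holds for all vertices is (IV).

The tension, which was the other problem raised in \cite{HH}, is not fixed here.
Eq.~(\ref{master}) is unchanged when $S_1$ and $\omega$ are rescaled together, so
the normalization can only be constrained at the order of the annulus. We have
not treated that order, or the superstring. Finally, (\ref{I}) is a formal power
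series, and we have no estimate on $r$ that is uniform in $M$. Such an estimate
would be needed to decide whether solutions far from $\Psi=0$, such as the
tachyon vacuum, can be described in the same way.

\appendix

\section{Examples of the open-closed vertex}

\noindent\underline{Hyperbolic vertices}

\smallskip
Cho \cite{Cho} constructed open-closed vertices from hyperbolic surfaces with
closed string borders of length $L_{\rm c}$ and open string sides of length
$L_{\rm o}$. They solve the geometric master equation for a range of these
lengths that includes all sufficiently small ones.

The open-closed vertex is a hyperbolic annulus. One of its edges is the closed
string border. The other consists of the open string side and a geodesic segment
of the world sheet boundary, meeting at right angles. A flat cylinder is attached
to the border and a flat strip to the open string side.

Let $d_1$ and $d_2$ be the distances from the border to the boundary segment and
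to the open string side. The two common perpendiculars cut the annulus into two
right-angled pentagons. The pentagon formula \cite{Buser} gives
\begin{equation}
\cosh d_1=\sinh(L_{\rm o}/2)\,\sinh d_2 .
\end{equation}
Thus $d_2>d_1$ whenever $\sinh(L_{\rm o}/2)\le1$.

The annulus lies in the hyperbolic half-cylinder based on the border. The
conformal coordinate of this half-cylinder continues the coordinate $w$ of the
flat cylinder, and the circles $|w|={\rm const}$ are the curves at constant
distance from the border. The circle at distance $d_1$ does not reach the open
string side. It meets the boundary only at the foot of the common perpendicular,
near which $w$ extends to the doubled surface. This is condition (V).

\medskip
\noindent\underline{M\"obius coordinates}

\smallskip
A simpler example is
\begin{equation}
f(w)=-\frac{\lambda w}{1-\mu w},\qquad \lambda,\mu>0,\quad\lambda+\mu<1 .
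\end{equation}
It satisfies (V) with $d=1/(\lambda+\mu)$ and $f(d)=-1$. The parameter
$\Lambda=c\,\p^2X^0\bar\p X^0$, at the first massive level and zero momentum,
obeys (\ref{constraints}). Its correlator with $c\,\p c$ is a nonzero constant
times
\begin{equation}
f''(0)\,\overline{f'(0)}/f'(0)=-2\lambda\mu .
\end{equation}
It therefore shifts the constant mode of the open string tachyon.

For $\mu=0$ condition (V) fails, and so does (I) for $M\ge1$. Rotations of $w$
are then symmetries of the disk, and $F_\chi$ vanishes on $\Hc$ whenever $\chi$
is the variation of a boundary operator under a rotation.

\section{Derivation of eqs.~(\ref{nondeg}) and (\ref{spectator})}

\noindent\underline{The Wick sum}

\smallskip
We use the DDF form of the three-string amplitude \cite{ADDF}; the corresponding
light-cone vertex for a D-brane is studied in \cite{DDRV}. After doubling, the
disk amplitude is a chiral three-point function at $y=1,-1,\infty$, with momenta
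\begin{equation}
p_1=(-k,q),\qquad p_2=(-k,-q),\qquad p_3=(2k,0).
\end{equation}
Since $p\ge1$ and $k\ne0$, there is a null vector $\xi$ along the brane with
$\xi\cdot k=-1$. We take both light-cone directions along the brane.

The DDF creation operators of the $j$th string are
$\oint\frac{dy}{2\pi i}\,J^Ie^{-in\,\xi\cdot X/\xi\cdot p_j}$, where
$J^I=i\p X^I$. The exponentials contract only with the three tachyon operators on
which the states are built. With $t=y^2-1$, the operators therefore reduce, up to
phases, to
\begin{equation}
A^I_{-n}=\oint_{1}\frac{dy}{2\pi i}\,J^It^{-n},\qquad
\tilde A^I_{-n}=\oint_{-1}\frac{dy}{2\pi i}\,J^It^{-n},\qquad
A^{{\rm open},I}_{-n}=\oint_{\infty}\frac{dy}{2\pi i}\,J^It^{n/2}.
\end{equation}
The quantity $\W$ is the Wick sum for these integrals, with contraction
$\delta^{IJ}/(y-y')^2$ and mean value $p_1^I/(y-1)+p_2^I/(y+1)$. The tachyon and
ghost correlators supply the nonzero constant. The factorization of $\W$ and its
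polynomial dependence on $q$ follow.

\medskip
\noindent\underline{Nondegeneracy}

\smallskip
An open string annihilator is the integral of $J^It^{-n/2}$ around infinity. On a
given $V$ we may replace $t^{-n/2}$ by a polynomial in $1/(y-1)$ that agrees with
it to high order. Move the contour to $y=\pm1$ and expand in powers of $t$ there.
This produces closed string oscillators and momenta acting on $\Lambda$.

The space of $V$ with $\W(\,\cdot\,,V)=0$ is therefore stable under the
annihilators. If it were nonzero it would contain the ground state, but
$\W(1,1)=1$. This proves (\ref{nondeg}).

\medskip
\noindent\underline{Contractions of high modes}

\smallskip
Put $\beta_n=\binom{-1/2}{n}$, so that $|\beta_n|\sim(\pi n)^{-1/2}$. The mean
value of $J^I(y)$, and its contraction with any fixed oscillator, are rational
functions with poles only at $\pm1$ and $\infty$. Such a function has the form
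$h_0(t)+y\,h_1(t)$ with Laurent polynomials $h_0$ and $h_1$. Using
$y=\pm\sqrt{1+t}$, we find
\begin{equation}
\oint_{\pm1}\frac{dy}{2\pi i}\,t^{-n}(h_0+yh_1)
=\tfrac12\,[t^{n-1}]\Bigl(h_1\pm\frac{h_0}{\sqrt{1+t}}\Bigr)=O(n^{-1/2}),
\label{small}
\end{equation}
where $[t^{n}]$ extracts a Laurent coefficient.

It remains to contract $A^I_{-n}$ with $\tilde A^I_{-m}$. Put $x=\sqrt{1+t}$ and
$x'=\sqrt{1+t'}$, so that $y=x$ and $y'=-x'$. Then
\begin{equation}
\frac{dy\,dy'}{(y-y')^2}=\p_t\p_{t'}\ln(x+x')\,dt\,dt',\qquad
(t\p_t+t'\p_{t'})\ln(x+x')=\frac12\Bigl(1-\frac1{xx'}\Bigr).
\end{equation}
The contraction is therefore
\begin{equation}
\nu_{nm}=nm\,[t^nt'^m]\ln(x+x')=-\frac{nm\,\beta_n\beta_m}{2(n+m)},
\end{equation}
whose modulus tends to $1/4\pi$ for fixed $n-m$. Every other Wick term contains
two factors of the type (\ref{small}), and the number of terms is independent of
$n$ and $m$. This proves (\ref{spectator}).

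\begin{thebibliography}{99}
\bibitem{HH} K.~Hashimoto and H.~Hata, Phys.\ Rev.\ D56 (1997) 5179,
hep-th/9704125.
\bibitem{Zclosed} B.~Zwiebach, Nucl.\ Phys.\ B390 (1993) 33.
\bibitem{Zoc} B.~Zwiebach, Ann.\ Phys.\ 267 (1998) 193, hep-th/9705241.
\bibitem{KRCS} M.~Kalb and P.~Ramond, Phys.\ Rev.\ D9 (1974) 2273;
E.~Cremmer and J.~Scherk, Nucl.\ Phys.\ B72 (1974) 117.
\bibitem{KT} T.~Kugo and T.~Takahashi, hep-th/9711100.
\bibitem{Hashimoto} K.~Hashimoto, hep-th/9909027.
\bibitem{AKM} T.~Asakawa, S.~Kobayashi and S.~Matsuura, hep-th/0309074.
\bibitem{KS} H.~Kajiura and J.~Stasheff, hep-th/0510118.
\bibitem{MV} C.~Maccaferri and J.~Vo\v{s}mera, arXiv:2208.00410;
C.~Maccaferri, A.~Ruffino and J.~Vo\v{s}mera, arXiv:2305.02843.
\bibitem{KOZ} M.~Kiermaier, Y.~Okawa and B.~Zwiebach, arXiv:0810.1737.
\bibitem{MS} N.~Moeller and I.~Sachs, arXiv:1010.4125.
\bibitem{BEF} V.~Bernardes, T.~Erler and A.~H.~F{\i}rat, arXiv:2604.01273.
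\bibitem{KTT} I.~Kishimoto, T.~Takahashi and A.~Tezuka, arXiv:2610.13191.
\bibitem{Sewing} J.~L.~Cardy, Nucl.\ Phys.\ B324 (1989) 581;
D.~C.~Lewellen, Nucl.\ Phys.\ B372 (1992) 654.
\bibitem{Wilson} A.~Sen, arXiv:1609.00459;
H.~Erbin, C.~Maccaferri, M.~Schnabl and J.~Vo\v{s}mera, arXiv:2006.16270;
C.~Maccaferri, A.~Ruffino and J.~Vo\v{s}mera, arXiv:2305.02844.
\bibitem{Cho} M.~Cho, arXiv:1912.00030.
\bibitem{WZ} J.~Wess and B.~Zumino, Phys.\ Lett.\ B37 (1971) 95.
\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, Phys.\ Rept.\ 338 (2000) 439.
\bibitem{DBI} E.~S.~Fradkin and A.~A.~Tseytlin, Phys.\ Lett.\ B163 (1985) 123;
R.~G.~Leigh, Mod.\ Phys.\ Lett.\ A4 (1989) 2767.
\bibitem{DDF} E.~Del Giudice, P.~Di Vecchia and S.~Fubini, Ann.\ Phys.\ 70 (1972)
378; R.~C.~Brower, Phys.\ Rev.\ D6 (1972) 1655;
P.~Goddard and C.~B.~Thorn, Phys.\ Lett.\ B40 (1972) 235.
\bibitem{GIO} A.~Hashimoto and N.~Itzhaki, hep-th/0111092;
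D.~Gaiotto, L.~Rastelli, A.~Sen and B.~Zwiebach, hep-th/0111129;
I.~Ellwood, arXiv:0804.1131.
\bibitem{Buser} P.~Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}
(Birkh\"auser, 1992), Ch.~2.
\bibitem{ADDF} M.~Ademollo, E.~Del Giudice, P.~Di Vecchia and S.~Fubini,
Nuovo Cim.\ A19 (1974) 181.
\bibitem{DDRV} G.~D'Appollonio, P.~Di Vecchia, R.~Russo and G.~Veneziano,
arXiv:1510.03837.
\end{thebibliography}

\end{document}
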